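\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Soliton resolution for the IBNLS]{Soliton resolution for the non-radial inhomogeneous biharmonic NLS equation with a strongly singular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing equation
\[
iu_t+\Delta^2u-|x|^{-b}|u|^\alpha u=0
\]
in $H^2(\R^3)$, with no symmetry assumption. Let $\frac23<\alpha\le\frac83$, which includes the cubic case, and let $A$ be arbitrarily large. We prove that, if $b<3$ is close enough to $3$, then every solution whose mass-energy is at most $A$ times that of the ground state blows up in finite time, scatters, or converges in $H^2$ to the sum of one ground state and a free wave. For larger powers we obtain the same resolution under an a priori bound. The proof rests on a Liouville theorem for the equation obtained as $b\to3$, and on a criterion that only involves the values of the solution at the origin.
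\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the focusing inhomogeneous biharmonic nonlinear Schr\"odinger equation (IBNLS) in three dimensions,
\begin{equation}\label{IBNLS}
\begin{cases}
iu_t+\Delta^2u-|x|^{-b}|u|^\alpha u=0,\\
u(0)=u_0\in H^2(\R^3),
\end{cases}
\end{equation}
with $\alpha>0$ and $0<b<3$. The rescaling $u\mapsto\mu^{\frac{4-b}\alpha}u(\mu^4t,\mu x)$ preserves the equation and the $\dot H^{s_c}$ norm, where $s_c=\frac32-\frac{4-b}\alpha$. The flow conserves the mass and the energy,
\[
M[u]=\int|u|^2dx,\qquad E[u]=\frac12\int|\Delta u|^2dx-\frac1{\alpha+2}\int|x|^{-b}|u|^{\alpha+2}dx .
\]
We work in the intercritical case $0<s_c<2$, that is, $\alpha>\frac{8-2b}3$. As $b\to3$ this range becomes $\alpha>\frac23$.

Write $\|f\|_{H^2}^2=\|f\|_{L^2}^2+\|\Delta f\|_{L^2}^2$. A \emph{ground state} $Q$ is a maximizer of $\|f\|_{H^2}^{-\alpha-2}\int|x|^{-b}|f|^{\alpha+2}$, normalized so that
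\begin{equation}\label{Qeq}
\Delta^2Q+Q=|x|^{-b}|Q|^\alpha Q .
\end{equation}
It generates the standing waves $e^{-i\omega t}Q_\omega$, where $Q_\omega(x)=\omega^{\frac{4-b}{4\alpha}}Q(\omega^{1/4}x)$ and $\omega>0$.

Let us recall what is known for this model on $\R^N$. The local theory was developed by Guzm\'an and Pastor \cite{GP}, and global existence below the ground state is due to Cardoso, Guzm\'an and Pastor \cite{CGP}. Scattering below the ground state was studied by Saanouni \cite{Saa} for radial data, and was proved for general data by Campos and Guzm\'an \cite{CG} when $N\ge5$ and $0<b<\min\{\frac N2,4\}$. Dinh and Keraani \cite{DK} extended the scattering theory to dimensions three and four. The energy-critical case is treated in \cite{GKX}, and non-radial mass-critical blow-up in \cite{ND}. For $b=0$, Inui, Komada and Nishimura \cite{IKN} recently proved non-radial scattering below the ground state when $N\ge2$ and $\frac12\le s_c<2$.

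These scattering theorems describe a region that contains no standing wave. Beyond it, the soliton resolution conjecture predicts that a global solution splits into standing waves and free radiation. Results of this kind are known for energy-critical wave equations, starting with \cite{DKM}. For non-integrable focusing Schr\"odinger equations with a power nonlinearity much less is available. Nakanishi and Schlag \cite{NS} classified radial solutions of the cubic NLS slightly above the ground state. At higher levels, Tao \cite{Tao} and, for the fourth-order equation, Roy \cite{Roy} proved weak forms of the conjecture in high dimensions, which do not identify the non-radiating part. We do not know of an earlier resolution theorem for the IBNLS above the ground state.

Our main result determines the final state of every solution up to an arbitrary multiple of the ground state threshold, provided the weight is singular enough.

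\begin{theorem}\label{main}
Let $\frac23<\alpha\le\frac83$ and $A>0$. There is $b_0=b_0(\alpha,A)<3$ such that the following holds for $b_0<b<3$. If $u_0\in H^2(\R^3)$ satisfies
\begin{equation}\label{cond1}
M[u_0]^{\frac{2-s_c}{s_c}}E[u_0]\le A\,M[Q]^{\frac{2-s_c}{s_c}}E[Q],
\end{equation}
then exactly one of the following occurs for the solution $u$ of \eqref{IBNLS}, forward in time.
\begin{itemize}
\item[(i)] It blows up in finite time.
\item[(ii)] It is global, and there is $\phi^+\in H^2$ such that
\[
\lim_{t\to+\infty}\|u(t)-e^{it\Delta^2}\phi^+\|_{H^2}=0 .
\]
\item[(iii)] It is global, and there are $\phi^+\in H^2$, $\omega>0$ and a real $C^1$ function $\theta$ with $\theta'(t)\to-\omega$, such that
\[
\lim_{t\to+\infty}\|u(t)-e^{i\theta(t)}Q_\omega-e^{it\Delta^2}\phi^+\|_{H^2}=0 .
\]
\end{itemize}
The same holds backward in time.
\end{theorem}

Condition \eqref{cond1} only involves conserved quantities. We assume no symmetry, no spatial decay, no a priori bound and no spectral hypothesis. With an a priori bound, all powers $\alpha>\frac23$ can be treated.

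\begin{theorem}\label{bounded}
Let $\alpha>\frac23$ and $A>0$. There is $b_0=b_0(\alpha,A)<3$ such that, for $b_0<b<3$, every forward global solution of \eqref{IBNLS} with
\begin{equation}\label{cond2}
\limsup_{t\to+\infty}\|u(t)\|_{L^2}^{\frac{2-s_c}{s_c}}\|\Delta u(t)\|_{L^2}\le A\,\|Q\|_{L^2}^{\frac{2-s_c}{s_c}}\|\Delta Q\|_{L^2}
\end{equation}
satisfies \textup{(ii)} or \textup{(iii)}.
\end{theorem}

\begin{corollary}\label{cor}
Let $u\ne0$ be a solution as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $u$ is global, then it is bounded in $H^2$.
\item[(b)] If $E[u]\le0$, then $u$ blows up in finite time in both directions.
\item[(c)] If $u$ is periodic in time up to a phase, then $u=e^{i\theta_0-i\omega t}Q_\omega$ for some $\theta_0$ and $\omega$.
\end{itemize}
\end{corollary}

\begin{remark}
Our results only cover $b$ close to $3$. This lies outside the range $b<\frac N2$ of \cite{GP,CG}, so we include the local theory. The number $b_0$ comes from a compactness argument and is not explicit. Its dependence on $A$ cannot be removed from these statements. Indeed, for fixed $b$ the symmetric mountain pass theorem gives solutions of \eqref{Qeq} of arbitrarily large action, and the corresponding standing waves satisfy none of \textup{(i)--(iii)}. The restriction $\alpha\le\frac83$ is used only in Lemma \ref{virial}, to control the nonlinearity away from the origin.
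\end{remark}

To explain the proof, set $\varepsilon=3-b$ and divide $u$ by $(\sqrt2\,\varepsilon)^{1/\alpha}$. The equation becomes
\begin{equation}\label{eq}
iu_t+\Delta^2u=Kg(u),\qquad K(x)=\sqrt2\,\varepsilon|x|^{-b},\quad g(u)=|u|^\alpha u .
\end{equation}
If $Q$ and $E$ are changed accordingly, the statements above are unaffected. \emph{We use this normalization from now on.} As $\varepsilon\to0$, $K$ tends to $c_0^{-1}\delta$, where $\delta$ is the Dirac mass at the origin and $c_0=(4\sqrt2\,\pi)^{-1}$. The limit equation thus has a nonlinearity concentrated at a point. The values at the origin of its standing waves are the functions
\[
e_c(t)=c\,e^{-i|c|^{4\alpha}t},\qquad c\in\C .
\]

The first step is to show that every non-radiating solution of the limit equation is a standing wave. Here we follow Komech and Komech \cite{KK} in passing to limit trajectories and studying their time spectrum. For their Klein--Gordon model the spectrum is compact, and Titchmarsh's theorem concludes. In our case it only lies in a half-line. We prove instead that the trace at the origin extends to an entire function (Proposition \ref{liouville}). Analytic continuation across the real axis also governs the linear ionization problem studied in \cite{CCLR}. Our argument applies to weak solutions, which may a priori be singular at some times. This is what allows us to exclude unbounded global solutions.

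The second step returns to \eqref{eq} and converts approximate information at the origin into exact asymptotics in $H^2$. It plays the role that the scattering criterion has in \cite{CG}.

\begin{proposition}[Resolution criterion]\label{criterion}
Let $\alpha>\frac23$ and $\Lambda>1$. There is $\eta=\eta(\alpha,\Lambda)>0$ with the following property. Let $0<\varepsilon<\eta$, and let $u$ solve \eqref{eq} on $[0,\infty)$ with $\sup_t\|u(t)\|_{H^2}\le\Lambda$. Assume that for every $t_0\ge0$ there is $c\in\C$, with $c=0$ or $\Lambda^{-1}\le|c|\le\Lambda$, such that
\begin{equation}\label{close}
|u(t_0+t,0)-e_c(t)|\le\eta\qquad\text{for }0\le t\le1/\eta .
\end{equation}
Then $u$ satisfies \textup{(ii)} or \textup{(iii)}.
\end{proposition}

The radiation is not assumed to be small in this criterion. The proof uses Kato's smoothing method \cite{Kato} and the fact that the linearized point model is explicitly solvable. For second-order equations, point nonlinearities were studied in \cite{AT}, their derivation as limits on finite time intervals in \cite{CFNT}, and the asymptotic stability of their standing waves in \cite{BKKS}.

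Section \ref{sec2} contains the local theory, the properties of $Q$, and the linear and nonlinear estimates. Proposition \ref{criterion} is proved in Section \ref{sec3}. In Section \ref{sec4} we prove the Liouville theorem and deduce the main results.

\section{Notation and preliminaries}\label{sec2}

Throughout, $\alpha>\frac23$ is fixed and $\varepsilon$ is small in terms of $\alpha$, so that $s_c$ is bounded away from zero. Implicit constants may depend on $\alpha$ and on the bounds $A,B,\Lambda$ in the statement at hand, but not on $\varepsilon$. We write $\langle f,h\rangle=\int f\bar h$ and
\[
V[u]=\int K|u|^{\alpha+2},\qquad \hat f(\lambda)=\int_\R e^{i\lambda t}f(t)\,dt,\qquad d_\tau f(t)=f(t+\tau)-f(t).
\]
The class $\mathcal S_0$ consists of the functions on $\R^3$ whose Fourier transform is in $C_c^\infty(\R^3\setminus\{0\})$, and $P_j$ is a Littlewood--Paley projection onto $2^{j-1}\le|\xi|\le2^{j+1}$. The real derivative $g'$ of $g:\C\to\C$ is locally H\"older continuous of order $\beta=\min\{1,\alpha\}>\frac12$.

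We have $\int_{|x|\le1}K=c_0^{-1}$. Hence, if $W$ ranges over a bounded subset of $L^r\cap C^{0,\gamma}$, with $1\le r<\infty$ and $\gamma>0$ fixed, then for small $\varepsilon$
\begin{equation}\label{conc}
\int_{|x|>1}K|W|\lesssim\varepsilon,\qquad \int KW=c_0^{-1}W(0)+O(\varepsilon).
\end{equation}
The first bound is H\"older's inequality and only uses the $L^r$ norm. Since $H^2\subset L^2\cap C^{0,1/2}$, this applies to any fixed positive power of an $H^2$ function. For fixed $\varepsilon$, the same splitting at a large radius shows that $u_n\rightharpoonup u$ in $H^2$ implies $V[u_n]\to V[u]$ and $Kg(u_n)\to Kg(u)$ in $L^1$. In particular, ground states exist.

\subsection{Well-posedness theory}

By \cite{BKS} and stationary phase,
\begin{equation}\label{disp}
\|e^{it\Delta^2}\|_{L^1\to L^\infty}\lesssim|t|^{-3/4},\qquad \|P_j^2e^{it\Delta^2}\|_{L^1\to L^\infty}\lesssim2^{3j}(1+2^{4j}|t|)^{-3/2},
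\end{equation}
and $\|e^{it\Delta^2}\psi\|_{L^\infty}\le C_\psi\langle t\rangle^{-3/2}$ for $\psi\in\mathcal S_0$. The $TT^*$ argument then gives, for solutions of $iw_t+\Delta^2w=F$,
\begin{equation}\label{str}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L_t^{8/3}L_x^\infty}\lesssim\|w(0)\|_{L^2}+\|F\|_{L_t^{8/5}L_x^1},
\end{equation}
and also
\begin{equation}\label{strj}
\Big\|P_j\int e^{-is\Delta^2}F(s)\,ds\Big\|_{L^2}\lesssim2^{-j/2}\|F\|_{L_t^2L_x^1}.
\end{equation}

\begin{lemma}\label{lwp}
For each $\Lambda>0$ there is $\tau(\Lambda)>0$, independent of $\varepsilon$, such that if $\|u_0\|_{H^2}\le\Lambda$, then \eqref{eq} has a unique solution $u\in C([-\tau(\Lambda),\tau(\Lambda)];H^2)$ with $u(0)=u_0$. It conserves mass and energy, and
\begin{equation}\label{holder}
\|u(t)\|_{H^2}\le2\Lambda,\quad \|u(t)-u(s)\|_{L^2}\lesssim|t-s|^{1/2},\quad\|u(t)-u(s)\|_{L^\infty}\lesssim|t-s|^{1/8}.
\end{equation}
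In particular, $\|\Delta u(t)\|_{L^2}\to\infty$ at a finite maximal time of existence.
\end{lemma}

\begin{proof}
Suppose first that $u$ is a solution that conserves mass and energy. As long as $\|u\|_{H^2}\le2\Lambda$, the function $Kg(u)$ is bounded in $L^1\subset H^{-2}$. So $u$ is Lipschitz in $H^{-2}$, and interpolation gives the last two bounds in \eqref{holder}. It follows that $|V[u(t)]-V[u_0]|\lesssim|t|^{1/8}$. The conservation laws give $\|u(t)\|_{H^2}^2\le\Lambda^2+C|t|^{1/8}$, which determines $\tau(\Lambda)$.

Let $\Pi_n$ be the orthogonal projection onto frequencies $|\xi|\le n$. The same argument applies to $iu_t+\Delta^2u=\Pi_n(Kg(u))$, $u(0)=\Pi_nu_0$, which is an ordinary differential equation in $\Pi_nL^2$ that conserves $M$ and $E$. A weak limit as $n\to\infty$ solves \eqref{eq} in $L^\infty_tH^2$, conserves mass, and satisfies $E[u(t)]\le E[u_0]$. By \eqref{conc} and \eqref{disp}, two solutions in $L_t^\infty H^2$ with the same data satisfy
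\[
\|(u-v)(t)\|_{L^\infty}\lesssim\Big|\int_0^t|t-s|^{-3/4}\|(u-v)(s)\|_{L^\infty}ds\Big|,
\]
so they coincide. Solving backward from later times, we see that $E$ is constant. Then $\|u(t)\|_{H^2}$ is continuous, and so $u\in C_tH^2$.
\end{proof}

The next lemma upgrades scattering from $L^2$ to $H^2$.

\begin{lemma}\label{upgrade}
Let $z\in C([0,\infty);H^2)$ solve $iz_t+\Delta^2z=F$, where $F\in L_t^\infty L_x^1$ and $\|d_\tau F\|_{L_t^2L_x^1}\lesssim\tau^{1/2}$ for $0<\tau\le1$. If $e^{-it\Delta^2}z(t)$ converges in $L^2$ as $t\to\infty$, then it converges in $H^2$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $I_j=\int_0^te^{-is\Delta^2}P_jF\,ds$ and $\tau=2^{-4j-4}$. Then
\[
(e^{i\tau\Delta^2}-1)I_j=\int_0^te^{-is\Delta^2}P_jd_\tau F\,ds+e^{i\tau\Delta^2}\Big(\int_0^\tau-\int_t^{t+\tau}\Big)e^{-is\Delta^2}P_jF\,ds .
\]
We have $|e^{i\tau|\xi|^4}-1|\gtrsim1$ on the Fourier support of $I_j$. By \eqref{strj} and Bernstein's inequality,
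\[
\|I_j\|_{L^2}\lesssim2^{-j/2}\tau^{1/2}+2^{3j/2}\tau\lesssim2^{-5j/2},
\]
uniformly in $t$. Hence the high frequencies of $e^{-it\Delta^2}z(t)$ are uniformly small in $H^2$.
\end{proof}

\subsection{The ground state}

For $\lambda\notin(-\infty,0]$, let $k=\lambda^{1/4}$ with $|\arg k|<\frac\pi4$. For negative $\lambda$ we take the limit from $\Im\lambda>0$. Partial fractions show that the kernel of $(\Delta^2+\lambda)^{-1}$ is
\[
G_\lambda(x)=k^{-1}\mathcal G(k|x|),\qquad \mathcal G(s)=\frac{e^{-s/\sqrt2}\sin(s/\sqrt2)}{4\pi s},\qquad \mathcal G(0)=c_0 .
\]
In the sector $|\arg s|\le\frac\pi4$, the functions $\mathcal G,\mathcal G',\mathcal G''$ are $O((1+|s|)^{-1})$. Therefore
\begin{equation}\label{green}
\big\||x|^{-1}\nabla G_\lambda\big\|_{L^2}\lesssim|k|^{-1/2},\qquad|\nabla^2G_\lambda(x)|\lesssim|x|^{-1}.
\end{equation}
Set $R=G_1/c_0$. This is a real function with $R(0)=1$.

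\begin{lemma}\label{ground}
Choose the phase of $Q$ so that $Q(0)\ge0$. Then $Q\to R$ in $H^2$ as $\varepsilon\to0$. For small $\varepsilon$ we have $E[Q]>0$ and
\begin{equation}\label{Qdecay}
|Q|+|\nabla Q|+|x||\nabla^2Q|\lesssim e^{-|x|/3}.
\end{equation}
\end{lemma}

\begin{proof}
We have $f(0)=(f,G_1)_{H^2}$ and $\|G_1\|_{H^2}^2=c_0$. By \eqref{conc}, the maximum of $V$ on the unit sphere of $H^2$ tends to $c_0^{\alpha/2}$. Hence $\|Q\|_{H^2}^2=V[Q]\to c_0^{-1}$, and \eqref{conc} gives $Q(0)\to1$. Thus
\[
\|Q-R\|_{H^2}^2=\|Q\|_{H^2}^2-2c_0^{-1}Q(0)+c_0^{-1}\to0 .
\]
Since $\|G_1\|_{L^2}^2=-\partial_\lambda G_\lambda(0)|_{\lambda=1}=c_0/4$, we get $c_0E[Q]\to\frac38-\frac1{\alpha+2}>0$.

Now use $Q=G_1*(Kg(Q))$ and $|G_1|+|\nabla G_1|+|x||\nabla^2G_1|\lesssim e^{-|x|/2}$. With $w_n=\min\{e^{|x|/2},n\}$, \eqref{conc} gives $\|w_nQ\|_{L^\infty}\le C+C\varepsilon\|w_nQ\|_{L^\infty}$, so $|Q|\lesssim e^{-|x|/2}$. We insert this bound in the differentiated convolution. For the second derivatives we also use $\int|x-y|^{-1}K(y)e^{-|y|/6}dy\lesssim|x|^{-1}$, which is Newton's theorem. This proves \eqref{Qdecay}.
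\end{proof}

We parametrize standing waves by their value at the origin. For $p\in\C\setminus\{0\}$, set
\[
\omega(p)=\Big(\frac{|p|}{Q(0)}\Big)^{\frac{4\alpha}{4-b}},\qquad\Phi_p=\frac p{|p|}Q_{\omega(p)},\qquad\Psi_p(x)=p\,R(|p|^\alpha x),
\]
and let $\omega(0)=0$, $\Psi_0=0$. Then $\Phi_p(0)=p$ and $(\Delta^2+\omega(p))\Phi_p=Kg(\Phi_p)$. The real derivatives with respect to $p$, in the direction $\xi\in\C$, are
\[
\Phi_p'\xi=\frac\xi p\Phi_p+\frac\alpha{4-b}\Re\Big(\frac\xi p\Big)x\cdot\nabla\Phi_p,\qquad\Psi_p'\xi=\frac\xi p\Psi_p+\alpha\Re\Big(\frac\xi p\Big)x\cdot\nabla\Psi_p .
\]
Let $p,\tilde p$ lie in a fixed compact annulus. By Lemma \ref{ground}, for some $\nu>0$,
\begin{equation}\label{Phi1}
|\Phi'_p|\lesssim e^{-\nu|x|},\qquad|\Phi_p-\Phi_{\tilde p}|+|\Phi_p'-\Phi_{\tilde p}'|\lesssim|p-\tilde p|\,e^{-\nu|x|}.
\end{equation}
The same bounds hold for $\Psi_p$. Moreover, uniformly on the annulus,
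\begin{equation}\label{Phi2}
\|\langle x\rangle^2(\Phi_p'-\Psi_p')\|_{L^2}\to0\quad\text{as }\varepsilon\to0 .
\end{equation}

\subsection{Smoothing and nonlinear estimates}

For $w\in H^2$ define
\[
\|w\|_\Y^2=|w(0)|^2+\big\||x|^{-1}\nabla w\big\|_{L^2}^2 .
\]
By Hardy's inequality, $\|w\|_\Y\lesssim\|w\|_{H^2}$. We also have
\begin{equation}\label{hardy}
\big\||x|^{\vartheta-2}(w-w(0))\big\|_{L^m}\lesssim\|w\|_\Y,\qquad0\le\vartheta\le1,\quad\tfrac1m=\tfrac12-\tfrac\vartheta3 .
\end{equation}
For $\vartheta=0$ this is the one-dimensional Hardy inequality along rays. For $\vartheta=1$ it then follows from Sobolev's inequality applied to $|x|^{-1}(w-w(0))$. H\"older's inequality gives the remaining cases.

Let $\Y$ be the completion of $H^2$ in this norm, and continue to write $w(0)$ for the extension of the evaluation functional. By \eqref{hardy}, $\Y$ is a Hilbert space of functions contained in $L^2(\langle x\rangle^{-4}dx)$. Its dual satisfies $\delta\in\Y^*\subset H^{-2}$ and $\|F\|_{\Y^*}\lesssim\|\langle x\rangle^2F\|_{L^2}$.

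The operator $\Delta^2$ has a resonance at zero energy, since $G_\lambda(0)=c_0/k$. We remove it by adding a repulsive point interaction. Let $H$ be the self-adjoint operator of the form $\|\Delta w\|_{L^2}^2+|w(0)|^2$ on $H^2$, so that $Hw=\Delta^2w+w(0)\delta$ in $H^{-2}$. Put
\[
\mathcal DF(t)=-i\int_{-\infty}^te^{i(t-s)H}F(s)\,ds .
\]
This is defined first for $F$ with compact support in time, and then by continuity.

\begin{lemma}[Smoothing estimates]\label{smooth} The following hold.
\begin{itemize}
\item[(i)] $\|\mathcal DF\|_{L_t^2\Y}+\|\mathcal DF(\cdot,0)\|_{H^{1/8}(\R)}\lesssim\|F\|_{L_t^2\Y^*}$.
\item[(ii)] $\|e^{itH}\phi\|_{L_t^2\Y}\lesssim\|\phi\|_{L^2}$ and $\|\int e^{-isH}F(s)\,ds\|_{L^2}\lesssim\|F\|_{L_t^2\Y^*}$.
\item[(iii)] If $F_0\in\C\delta+\langle x\rangle^{-2}L^2$, then $\varphi\mapsto\mathcal D(\varphi F_0)(\cdot,0)$ is the Fourier multiplier on $L^2(\R)$ with symbol
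\[
\frac1{k+c_0}\int\mathcal G(k|x|)F_0(x)\,dx .
\]
This symbol is continuous in $\lambda\in\R$ and tends to $0$ at infinity.
\item[(iv)] For each $\phi\in L^2$, $e^{-it\Delta^2}e^{itH}\phi$ converges in $L^2$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for $\Im\lambda\ne0$ and $w=(H+\lambda)^{-1}F$,
\begin{equation}\label{res}
\|w\|_\Y+(1+|\lambda|)^{1/8}|w(0)|\lesssim\|F\|_{\Y^*}.
\end{equation}
Let $\|F\|_{\Y^*}=1$. By the Riesz theorem, $F=a\delta+\operatorname{div}(|x|^{-1}\mathbf v)$ with $|a|^2+\|\mathbf v\|_{L^2}^2=1$. Let $w_1=G_\lambda*\operatorname{div}(|x|^{-1}\mathbf v)$. The operator $|x|^{-1}(-\Delta)^{-1}|x|^{-1}$ is bounded on $L^2$, so \eqref{green} gives
\[
\big\||x|^{-1}\nabla w_1\big\|_{L^2}\lesssim1,\qquad|w_1(0)|\lesssim|k|^{-1/2}.
\]
Now $w=(a-w(0))G_\lambda+w_1$. Evaluating at the origin,
\[
w(0)=\frac{c_0a+kw_1(0)}{k+c_0},\qquad a-w(0)=\frac{k(a-w_1(0))}{k+c_0}.
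\]
Since $|k+c_0|\gtrsim1+|k|$, we get $|w(0)|\lesssim(1+|k|)^{-1/2}$ and $|a-w(0)|\lesssim|k|^{1/2}$. Together with \eqref{green}, this proves \eqref{res}.

For $\Im\lambda>0$ we have $\widehat{\mathcal DF}(\lambda)=(H+\lambda)^{-1}\hat F(\lambda)$. Applying Plancherel's theorem on the line $\Im\lambda=\nu$ and letting $\nu\to0$ gives (i). It also gives (iii), because $w(0)(1+c_0/k)=\int G_\lambda F_0$ when $F=F_0$. For smooth compactly supported $F$,
\[
\Big\|\int e^{-isH}F\,ds\Big\|_{L^2}^2\le2\int|\langle\mathcal DF,F\rangle|\,dt ,
\]
so (ii) follows from (i) by density and duality. By \eqref{res}, the spectrum of $H$ is purely absolutely continuous. The resolvents of $H$ and $\Delta^2$ differ by a rank-one operator. By the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}, a trace class difference of resolvents implies that the wave operators exist and are complete. This gives (iv).
\end{proof}

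\begin{lemma}[Nonlinear estimates]\label{nonlin}
Let $r_0=\max\{1,2/\alpha\}<3$.
\begin{itemize}
\item[(i)] If $W\ge0$, $\|W\|_{L^{r_0}\cap L^\infty}\le B$ and $|F|\le KW|z|$ with $z\in H^2$, then
\[
\|F\|_{\Y^*}+\|F\|_{L^1}\lesssim|z(0)|+\varepsilon^{1/2}\|z\|_\Y .
\]
\item[(ii)] If $\|\Phi\|_{H^2}+\|z\|_{H^2}\le B$, then
\[
\big\|K\big(g(\Phi+z)-g(\Phi)\big)-c_0^{-1}\big[g'(\Phi(0))z(0)\big]\delta\big\|_{\Y^*}\lesssim\big(\varepsilon^{1/2}+|z(0)|^\beta\big)\|z\|_\Y .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be as in (i). For small $\varepsilon$ it is bounded in $L^{3/(1+\varepsilon)}$. By \eqref{conc}, and by \eqref{hardy} with $\vartheta=\frac{1+\varepsilon}2$,
\begin{equation}\label{KW}
\int KW\lesssim1,\qquad\int KW|w-w(0)|^2\lesssim\varepsilon\|w\|_\Y^2 .
\end{equation}
Part (i) follows from the Cauchy--Schwarz inequality for the measure $KW\,dx$.

For (ii), write $g(\Phi+z)-g(\Phi)=\mathcal Mz$, where $\mathcal M(x)=\int_0^1g'(\Phi+sz)\,ds$. Then $|\mathcal M|\lesssim W:=|\Phi|^\alpha+|z|^\alpha$. By \eqref{KW}, replacing $z$ and $w$ by their values at the origin in $\int K(\mathcal Mz)\bar w$ produces an error $O(\varepsilon^{1/2}\|z\|_\Y\|w\|_\Y)$. By \eqref{conc}, $\int K\mathcal M=c_0^{-1}g'(\Phi(0))+O(\varepsilon+|z(0)|^\beta)$. This proves (ii).
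\end{proof}

\section{Resolution criterion}\label{sec3}

In this section we prove Proposition \ref{criterion}. Let $\mathcal A=\{(2\Lambda)^{-1}\le|p|\le2\Lambda\}$. Fix $\Gamma>1$, independent of $\varepsilon$, such that $p\mapsto\omega(p)p$ is $(\Gamma-1)$-Lipschitz on $\{|p|\le2\Lambda\}$. For $p\in\mathcal A$, define the real-linear map $\mathcal B_p:\C\to\Y^*$ by
\[
\mathcal B_p\xi=\big(\xi+c_0^{-1}g'(p)\xi\big)\delta-i\Gamma\Psi_p'\xi .
\]
It is bounded and Lipschitz in $p$. For a continuous curve $p:I\to\mathcal A$ and $\zeta\in L^2(\R)$ supported in the interval $I$, set
\[
\mathcal T_p\zeta=\mathcal D\big(\mathcal B_{p(t)}\zeta(t)\big)(\cdot,0)\in L^2(\R).
\]
These objects do not depend on $\varepsilon$. The next lemma contains all the spectral information that we need.

\begin{lemma}\label{invert}
There are $L,\eta_0>0$ with the following property. Suppose that on each subinterval of $I$ of length at most $2L$ we have $|p-e_c|\le\eta_0$ for some $c\in\mathcal A$. Then
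\begin{equation}\label{inv}
\|\zeta\|_{L^2}\lesssim\|\zeta-\mathcal T_p\zeta\|_{L^2(\R)}
\end{equation}
for all $\zeta\in L^2$ supported in $I$, with a constant independent of $I$ and $p$.
\end{lemma}

\begin{proof}
\emph{Step 1. The case $p=e_c$ and $I=\R$.} By phase invariance we take $c>0$. Put $\kappa=c^\alpha$, $\omega=\kappa^4$, $\gamma=\Gamma/\omega$ and $R_\kappa(x)=R(\kappa x)$. Write $\zeta=e^{-i\omega t}\xi$ and $r=\Re\xi$. Then
\[
\mathcal B_p\zeta=e^{-i\omega t}\Big[\big(\xi+c_0^{-1}\kappa(\xi+\alpha r)\big)\delta-i\Gamma\big(\xi R_\kappa+\alpha r\,\kappa\partial_\kappa R_\kappa\big)\Big].
\]
Let $\lambda=\omega(1+\mu)$ and $\ell=\ell(\mu)=(1+\mu+i0)^{1/4}$, so that $k=\kappa\ell$. Define
\[
a_1=\frac{\ell-1}\mu=\frac1{1+\ell+\ell^2+\ell^3},\qquad a_2=\frac{4a_1-1}\mu .
\]
Both are continuous in $\mu\in\R$, and $a_1$ does not vanish. Since $R_\kappa=\kappa G_\omega/c_0$, the resolvent identity gives $\int G_\lambda R_\kappa=(\kappa/k-1)/(\kappa^4-\lambda)$. Differentiating in $\kappa$ as well, we find
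\[
k\int G_\lambda R_\kappa=\frac{\kappa a_1}\omega,\qquad k\int G_\lambda\,\kappa\partial_\kappa R_\kappa=\frac{\kappa a_2}\omega .
\]
By Lemma \ref{smooth}(iii), the Fourier transform of $\zeta-\mathcal T_p\zeta$ at $\lambda$ equals
\[
\frac{\kappa}{k+c_0}\Big[(\ell-1)\hat\xi-\alpha\hat r+i\gamma(a_1\hat\xi+\alpha a_2\hat r)\Big]=\frac{\kappa(\mu+i\gamma)a_1}{k+c_0}\big[\hat\xi-\alpha n(\mu)\hat r\big],
\]
where $\hat\xi$ and $\hat r$ are evaluated at $\omega\mu$, and
\[
n(\mu)=\frac{1-i\gamma a_2}{(\mu+i\gamma)a_1}=\frac1{\ell-1}-\frac{4i\gamma}{\mu(\mu+i\gamma)} .
\]
The function $n$ is continuous and tends to $0$ at infinity. It is bounded, and the factor in front of the last bracket is bounded below in modulus, uniformly in $c$. Define $y$ by $\hat y=\hat\xi-\alpha n\hat r$. Then $\|y\|_{L^2}\lesssim\|\zeta-\mathcal T_p\zeta\|_{L^2}$, and
\[
\widehat{\Re y}=\Big(1-\frac\alpha2m(\mu)\Big)\hat r,\qquad m(\mu)=n(\mu)+\overline{n(-\mu)} .
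\]
The terms containing $\gamma$ cancel in $m$, and we obtain
\[
m(\mu)=\frac1\mu\sum_{j=1}^3\Big(\ell(\mu)^j-\overline{\ell(-\mu)}^{\,j}\Big).
\]
For $0<\mu\le1$ and $0<s<1$ we have $(1+\mu)^s-(1-\mu)^s\ge2s\mu$, by convexity of $x^{s-1}$. Hence $m$ is real and $m\ge3>2/\alpha$ on $[0,1]$. For $\mu>1$,
\[
\Im m(\mu)=\frac1\mu\sum_{j=1}^3(\mu-1)^{j/4}\sin\frac{j\pi}4>0 .
\]
Also $m(-\mu)=\overline{m(\mu)}$, and $m\to0$ at infinity. Therefore $|1-\frac\alpha2m|\gtrsim1$ on $\R$. It follows that $\|r\|_{L^2}\lesssim\|y\|_{L^2}$, and then $\|\xi\|_{L^2}\lesssim\|y\|_{L^2}$. This is \eqref{inv}.

\emph{Step 2. The general case.} Choose a real $\chi\in C_c^\infty(-1,1)$ such that the functions $\chi_j(t)=\chi(t/L-j)$, $j\in\mathbb Z$, satisfy $\sum\chi_j^2=1$. On functions supported in $I\cap\operatorname{supp}\chi_j$, the operator $\mathcal T_p$ differs from some $\mathcal T_{e_c}$ by $O(\eta_0)$ in norm. If $\eta_0$ is small, Step 1 gives
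\begin{equation}\label{patch}
\|\zeta\|_{L^2}^2=\sum_j\|\chi_j\zeta\|_{L^2}^2\lesssim\|\zeta-\mathcal T_p\zeta\|_{L^2}^2+\sum_j\|[\chi_j,\mathcal T_p]\zeta\|_{L^2}^2 .
\end{equation}

Let $\nu>0$. Partition $\mathcal A$ into finitely many small Borel sets, and on each of them replace $\mathcal B_p$ by its value at one point. By Lemma \ref{smooth}(iii), the resulting operator is a finite sum of Fourier multipliers with symbols in $C_0(\R)$, applied to $\Re\zeta$ or $\Im\zeta$ times an indicator function. Approximate these symbols uniformly by functions in $C_c^\infty$. We obtain $\mathcal T_p=\mathcal T^1+\mathcal T^2$, where $\|\mathcal T^2\|\le\nu$ and the kernel of $\mathcal T^1$ is bounded by $C_\nu\langle t-s\rangle^{-3}$, with $C_\nu$ independent of $p$ and $I$. Since $\sum_j|\chi_j(t)-\chi_j(s)|^2\lesssim L^{-2}|t-s|^2$, the inequalities of Minkowski and Young give
\[
\sum_j\|[\chi_j,\mathcal T_p]\zeta\|_{L^2}^2\lesssim(\nu^2+C_\nu^2L^{-2})\|\zeta\|_{L^2}^2 .
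\]
This is absorbed in \eqref{patch} if we take $\nu$ small and then $L$ large.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{criterion}]
Let $q(t)=u(t,0)$. We write $o(1)$ for quantities that tend to $0$ with $\eta$, uniformly in $u$, $t$ and $\varepsilon<\eta$. Since $q$ is continuous, for small $\eta$ either $c=0$ for every $t_0$ in \eqref{close}, or $c\ne0$ for every $t_0$.

\emph{Case 1: $c=0$.} By \eqref{conc}, $\int K|u|^{\alpha-2/3}=o(1)$. Hence $F=Kg(u)$ satisfies
\[
\|F\|_{L^1}\le o(1)\|u\|_{L^\infty}^{5/3},\qquad\|d_\tau F\|_{L^1}\le o(1)\big(\|u(t)\|_{L^\infty}+\|u(t+\tau)\|_{L^\infty}\big)^{2/3}\|d_\tau u\|_{L^\infty}.
\]
By \eqref{str}, $S(T)=\|u\|_{L^{8/3}([0,T];L^\infty)}$ obeys $S\le C+o(1)S^{5/3}$, so $S(\infty)\lesssim1$ by continuity. Thus $F\in L_t^{8/5}L_x^1$, and $e^{-it\Delta^2}u(t)$ converges in $L^2$. Applying \eqref{str} to $d_\tau u$ and using \eqref{holder}, we get $\|d_\tau u\|_{L_t^{8/3}L_x^\infty}\lesssim\tau^{1/2}$. Since $u$ is bounded,
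\[
\|d_\tau F\|_{L_t^2L_x^1}\lesssim\|u\|_{L_t^{16/3}L_x^\infty}^{2/3}\|d_\tau u\|_{L_t^{8/3}L_x^\infty}\lesssim\tau^{1/2}.
\]
Lemma \ref{upgrade} gives (ii).

\emph{Case 2: $c\ne0$.} We proceed in four steps.

\emph{Step 1. Modulation.} Instead of imposing orthogonality conditions, we define $p$ by the feedback equation
\begin{equation}\label{filter}
p'=-i\omega(p)p+\Gamma(q-p),\qquad p(0)=q(0).
\end{equation}
Its solution is global, and $|p|\le\sup|q|\le2\Lambda$. Put $z=u-\Phi_p$ and $\zeta=q-p$. Given $t_0$, let $c$ be as in \eqref{close} and let $y(t)=p(t_0+t)-e_c(t)$. Since $\omega(e_c)=|c|^{4\alpha}+o(1)$, the choice of $\Gamma$ gives $\frac d{dt}|y|\le-|y|+o(1)$ on $[0,1/\eta]$. Hence
\[
|y(t)|,\ |\zeta(t_0+t)|\le e^{-t}|\zeta(t_0)|+o(1)\qquad\text{for }0\le t\le1/\eta .
\]
Iterating over unit intervals from $\zeta(0)=0$, we obtain $\sup_{t\ge0}|\zeta|=o(1)$, and then $y=o(1)$. For small $\eta$, the curve $p$ therefore takes values in $\mathcal A$ and satisfies the hypothesis of Lemma \ref{invert} on $[0,\infty)$.

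The function $z$ is bounded in $H^2$, and $z(t,0)=\zeta(t)$. Since $\Phi_p'(ip)=i\Phi_p$, \eqref{filter} gives
\begin{equation}\label{zeq}
iz_t+\Delta^2z=F:=K\big(g(\Phi_p+z)-g(\Phi_p)\big)-i\Gamma\Phi_p'\zeta .
\end{equation}
By Lemma \ref{nonlin}(ii) and \eqref{Phi2}, this can be written as
\begin{equation}\label{zH}
iz_t+Hz=F+\zeta\delta=\mathcal B_p\zeta+\mathcal E,\qquad\|\mathcal E(t)\|_{\Y^*}\le o(1)\|z(t)\|_\Y .
\end{equation}

\emph{Step 2. Scattering of $z$ in $L^2$.} Let $I=[0,T]$. On the whole time axis,
\[
1_Iz=\mathcal D\big(1_I(\mathcal B_p\zeta+\mathcal E)\big)+1_{t>0}\,e^{itH}z(0)-1_{t>T}\,e^{i(t-T)H}z(T).
\]
We estimate this identity in $L_t^2\Y$, and we also evaluate it at $x=0$. Lemma \ref{smooth} gives
\begin{align*}
\|z\|_{L^2_I\Y}&\lesssim\|\zeta\|_{L^2(I)}+o(1)\|z\|_{L^2_I\Y}+1,\\
\|1_I\zeta-\mathcal T_p(1_I\zeta)\|_{L^2(\R)}&\lesssim o(1)\|z\|_{L^2_I\Y}+1 .
\end{align*}
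All these norms are finite. By Lemma \ref{invert}, $\|z\|_{L^2_I\Y}\lesssim1$ uniformly in $T$. Hence $z\in L^2([0,\infty);\Y)$, and the right side of \eqref{zH} belongs to $L_t^2\Y^*$. By Lemma \ref{smooth}(ii), $e^{-itH}z(t)$ converges in $L^2$. By Lemma \ref{smooth}(iv), so does $e^{-it\Delta^2}z(t)$.

\emph{Step 3. Scattering of $z$ in $H^2$.} For complex numbers in a bounded set, $\mathcal N(\Phi,z)=g(\Phi+z)-g(\Phi)$ satisfies
\[
|\mathcal N(\tilde\Phi,\tilde z)-\mathcal N(\Phi,z)|\lesssim(|\tilde\Phi|+|\tilde z|+|z|)^\alpha|\tilde z-z|+|\tilde\Phi-\Phi|^\beta|z| .
\]
Let $0<\tau\le1$. Since $|d_\tau p|\lesssim\tau$ and $\beta>\frac12$, \eqref{Phi1} and Lemma \ref{nonlin}(i) give
\begin{equation}\label{dF}
\|d_\tau F\|_{\Y^*}+\|d_\tau F\|_{L^1}\lesssim|d_\tau\zeta|+\varepsilon^{1/2}\|d_\tau z\|_\Y+\tau^{1/2}\|z\|_\Y .
\end{equation}
Also $\|d_\tau z(0)\|_{L^2}\lesssim\tau^{1/2}$. Set $n_\tau=\|d_\tau\zeta\|_{L^2(0,\infty)}<\infty$. Apply Lemma \ref{smooth} to the equation for $d_\tau z$ obtained from \eqref{zH}, and absorb the term with $\varepsilon^{1/2}$. We get $\|d_\tau z\|_{L_t^2\Y}\lesssim n_\tau+\tau^{1/2}$, and
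\[
1_{t>0}\,d_\tau\zeta=\zeta_1+\zeta_2,\qquad\|\zeta_1\|_{L^2}\lesssim\tau^{1/2},\quad\|\zeta_2\|_{H^{1/8}}\lesssim n_\tau+\tau^{1/2}.
\]
Thus, for $\lambda_0\ge1$, the frequencies $|\lambda|>\lambda_0$ contribute $O(\tau^{1/2}+\lambda_0^{-1/8}n_\tau)$ to $n_\tau$. Since $\zeta$ is bounded, $1_{t>0}\,d_\tau\zeta$ differs from $d_\tau(1_{t>0}\zeta)$ by $O(\tau^{1/2})$ in $L^2$. So the remaining frequencies contribute $O(\tau^{1/2}+\lambda_0\tau\|\zeta\|_{L^2})$. Fixing $\lambda_0$ large, we obtain $n_\tau\lesssim\tau^{1/2}$. Now \eqref{dF} gives $\|d_\tau F\|_{L_t^2L_x^1}\lesssim\tau^{1/2}$. By Lemma \ref{upgrade}, $e^{-it\Delta^2}z(t)$ converges in $H^2$ to some $\phi^+$.

\emph{Step 4. Convergence of the frequency.} We now know that $z(t)\rightharpoonup0$ in $H^2$, and in particular $\zeta(t)\to0$. The functions $\Phi_p$, $p\in\mathcal A$, form a compact set. Hence conservation of mass gives
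\[
\omega(p(t))^{-s_c/2}M[Q]=M[\Phi_{p(t)}]\to M[u]-\|\phi^+\|_{L^2}^2 .
\]
Since $s_c>0$ and $p\in\mathcal A$, $\omega(p(t))$ converges to some $\omega>0$. Let $\theta=\arg p$. By \eqref{filter}, $\theta'=-\omega(p)+\Gamma\Im(\zeta/p)\to-\omega$. This proves (iii).
\end{proof}

\section{Soliton resolution: Proof of Theorems \ref{main} and \ref{bounded}}\label{sec4}

It remains to check the hypotheses of the criterion at large times. We first prove the Liouville theorem. We then use it to identify the limits of solutions as $t\to\infty$ and $b\to3$. Finally, a virial estimate supplies the bounds needed for Theorem \ref{main}.

\subsection{Rigidity}

We recall some classical facts; see \cite[Chapter 6]{RR}. Let $\C_\pm$ be the upper and lower half-planes. A holomorphic function on $\C_\pm$ is of \emph{bounded type} if it is a quotient of bounded holomorphic functions. This holds whenever $\log^+|\phi|$ has a harmonic majorant. A nonzero function of bounded type has a finite mean type
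\[
\tau_\pm(\phi)=\lim_{r\to\infty}\frac2{\pi r}\int_0^\pi\log|\phi(re^{\pm i\vartheta})|\sin\vartheta\,d\vartheta=\limsup_{y\to\infty}\frac{\log|\phi(\pm iy)|}y .
\]
By Krein's theorem, a nonzero entire function of bounded type in both half-planes is of exponential type, and its type is $\max\{\tau_+,\tau_-\}$.

\begin{proposition}[Liouville theorem]\label{liouville}
Let $q:\R\to\C$ be measurable, let $f=|q|^\alpha q$, and assume that $\sup_t\int_t^{t+1}|f|<\infty$. Suppose that
\begin{itemize}
\item[(a)] $\hat q$ and $\hat f$ are supported in $[0,\infty)$, and $\hat f=\lambda^{1/4}\hat q$ on $(0,\infty)$;
\item[(b)] $\int\frac y{t^2+y^2}f(t)\,dt\to0$ as $y\to\infty$;
\item[(c)] $q$ is continuous on a dense open set.
\end{itemize}
Then $q=e_c$ almost everywhere, for some $c\in\C$.
\end{proposition}

\begin{proof}
Assume that $q\ne0$, and replace $t$ by $-t$. By (a), the Poisson integrals of $q$ and $f$ are then holomorphic in $\C_+$. We denote them by the same letters. They are of bounded type, since their moduli have harmonic majorants, and they are bounded on $\{\Im z\ge\frac12\}$. In particular $|q'(z)|\le C/\Im z$ for $\Im z\ge1$, and $q\ne0$ almost everywhere on $\R$.

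\emph{Step 1. An integral formula.} There is a constant $c_1\ne0$ such that
\begin{equation}\label{frac}
f(z)=c_1\int_z^{z+i\infty}q'(w)\big(i(z-w)\big)^{-1/4}dw,\qquad z\in\C_+,
\end{equation}
with the principal branch of the power. Indeed, for a suitable $c_1$ the right side maps $e^{i\lambda z}$ to $\lambda^{1/4}e^{i\lambda z}$ for all $\lambda>0$. By (a), the difference of the two sides on the line $\Im z=1$ is a bounded function whose Fourier transform is supported at $0$. So it is constant. Both sides tend to $0$ as $z=iy\to i\infty$, by (b) and the bound on $q'$. Hence the constant is zero.

\emph{Step 2. Multivalued continuation.} Let $\Omega$ be the set of real points near which $q$ is continuous and nonzero. By (c), it is open and dense. The function $\rho=f/q$ is meromorphic in $\C_+$, and it has the continuous positive boundary values $|q|^\alpha$ on $\Omega$. We extend it across $\Omega$ to $\C_-$ by $\rho(z)=\overline{\rho(\bar z)}$. Let $\Sigma\subset\C_-$ be the set of conjugates of the zeros of $qf$. It is countable and has no accumulation point in $\C_-\cup\Omega$. On $\C_-\setminus\Sigma$, the expression
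\begin{equation}\label{cont}
\rho(z)^{2/\alpha}\big/\,\overline{q(\bar z)}
\end{equation}
defines a multivalued holomorphic function, whose branches differ by constant factors of modulus one. Near each point of $\Omega$, one branch has the boundary values $|q|^2/\bar q=q$. By Morera's theorem, this branch continues $q$.

\emph{Step 3. The function $q$ is entire.} Consider a half-strip
\[
S=\{x_1<\Re z<x_2,\ \Im z>-y_0\},
\]
where $x_1,x_2\in\Omega$ and $\partial S$ avoids $\Sigma$. We can take $-x_1$, $x_2$ and $y_0$ arbitrarily large. Let $\mathcal U$ be a thin neighborhood of $\partial S$ in the maximum norm, which avoids $\Sigma$ and meets $\R$ inside $\Omega$. Continue $q$ from the upper left side of $S$ along $\partial S$. By Step 2 we obtain a holomorphic function $\tilde q$ on $\mathcal U$. On the upper right side it equals $\kappa q$, for some constant $\kappa$. The function $\rho\tilde q$ is holomorphic on $\mathcal U$. Since $\rho$ is single-valued, $\rho\tilde q$ equals $f$ on the upper left side and $\kappa f$, with the \emph{same} constant $\kappa$, on the upper right side.

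Let $\mathcal U_1$ be the part of $\mathcal U$ around the left and bottom sides, and $\mathcal U_2$ the part around the right and bottom sides. For $z\in\mathcal U_j$, set
\[
I_j(z)=c_1\int\tilde q'(w)\big(i(z-w)\big)^{-1/4}dw ,
\]
where the path starts vertically from $z$ and goes to infinity in $\mathcal U_j\cap\{\Im w>\Im z\}$. The value does not depend on the path. By splitting off a short vertical segment of fixed length, we see that $I_j$ is holomorphic. Since \eqref{frac} is linear, $I_j=\rho\tilde q$ on $\mathcal U_j\cap\C_+$, and hence on $\mathcal U_j$. In particular $I_1=I_2$ just below the bottom side. Subtracting, we get
\begin{equation}\label{vanish}
\int_{\partial S}\tilde q'(w)\big(i(z-w)\big)^{-1/4}dw=0
\end{equation}
there, and by analyticity on the whole half-plane $\Im z<-y_0$.

Differentiate \eqref{vanish}, replace $z$ by $z-iy$, and integrate against $y^{-3/4}dy$ over $(0,\infty)$. Fubini's theorem applies because $\tilde q'(w)=O(1/|w|)$ on $\partial S$. Since
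\[
\int_0^\infty y^{-3/4}(\xi+y)^{-5/4}dy=\frac4\xi\qquad(\Re\xi>0),
\]
the Cauchy integral $\frac1{2\pi i}\int_{\partial S}\frac{\tilde q'(w)}{w-z}dw$ vanishes for $\Im z<-y_0$. Therefore it vanishes on the connected set $\C\setminus\overline S$. By the jump formula, its restriction to $S$ has the boundary values $\tilde q'$. So it agrees with $q'$ near the upper left side, and hence on $S\cap\C_+$. Thus $q$ extends holomorphically to $S$. Letting $S$ exhaust $\C$, we conclude that $q$ is entire.

\emph{Step 4. Growth.} Taking moduli in \eqref{cont},
\begin{equation}\label{mod}
|q(z)||q(\bar z)|=|\rho(z)|^{2/\alpha}=|f(\bar z)/q(\bar z)|^{2/\alpha},\qquad z\in\C_-\setminus\Sigma .
\end{equation}
Write $q=q_1/q_2$ and $f=f_1/f_2$ in $\C_+$, with all four functions bounded by $1$. If $m\ge1+2/\alpha$ is an integer, \eqref{mod} shows that $q(z)\overline{(q_1f_2)(\bar z)}^{\,m}$ is bounded in $\C_-$. So $q$ is of bounded type in $\C_-$ too, and by Krein's theorem it is of exponential type.

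Let $\omega=\tau_-(q)$. By the Paley--Wiener--Schwartz theorem, the bounded function $q(\cdot+i)$ only contains the exponentials $e^{i\lambda t}$ with $0\le\lambda\le\omega$. By (a), the same is true of $f(\cdot+i)$. Hence $f$ is entire, $|f(z)|\le Ce^{\omega|\Im z|}$ in $\C_-$, and $\rho=f/q$ everywhere. Taking mean types in the first equality of \eqref{mod}, we obtain
\[
\omega+\tau_+(q)=\tfrac2\alpha\big(\tau_-(f)-\omega\big)\le0 .
\]
Therefore $e^{-i\omega z}q(z)$ has exponential type zero. It is bounded on a line, so it is a constant $c\ne0$. Finally, \eqref{frac} gives $|c|^\alpha=\omega^{1/4}$. Undoing the reflection of time, we get $q=e_c$.
\end{proof}

\subsection{Limits at large times}

In the next result, the kinetic energy is only assumed to be bounded on average.

\begin{proposition}\label{limit}
Let $\varepsilon_n\to0$, and let $u_n$ solve \eqref{eq} on $[0,\infty)$ with $\varepsilon=\varepsilon_n$. Assume that
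\begin{equation}\label{avg}
M[u_n]+\int_t^{t+1}\big(\|\Delta u_n\|_{L^2}^2+V[u_n]\big)ds\le B\qquad\text{for all }t\ge0 .
\end{equation}
Then there are times $T_n$ with the following property. For any $t_n\ge T_n$, a subsequence of $U_n(t)=u_n(t_n+t)$ converges in $L^2_{\rm loc}(\R;H^{7/4}_{\rm loc})$ to $\Psi_{e_c(t)}$. Here $c=0$ or $\Lambda_0^{-1}\le|c|\le\Lambda_0$, where $\Lambda_0$ only depends on $\alpha$ and $B$.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of $T_n$.} By H\"older's inequality and $\int_{|x|>1}K|u_n|\lesssim\varepsilon_n$,
\begin{equation}\label{FL1}
\int_{|x|\le1}K|u_n|^{\alpha+1}\lesssim V[u_n]^{\frac{\alpha+1}{\alpha+2}},\qquad\int_{|x|>1}K|u_n|^{\alpha+1}\lesssim\varepsilon_n^{\frac1{\alpha+1}}V[u_n]^{\frac\alpha{\alpha+1}} .
\end{equation}
For $\psi\in\mathcal S_0$ we have
\begin{equation}\label{pair}
\frac d{dt}\langle u_n(t),e^{it\Delta^2}\psi\rangle=-i\langle Kg(u_n),e^{it\Delta^2}\psi\rangle .
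\end{equation}
The right side is integrable on $[0,\infty)$, by \eqref{avg}, \eqref{FL1} and the decay of $e^{it\Delta^2}\psi$. So $e^{-it\Delta^2}u_n(t)$ has a weak limit $u_n^+$ in $L^2$, with $\|u_n^+\|_{L^2}^2\le B$. Free waves tend weakly to zero, and the weak topology is metrizable on balls of $L^2$. We can therefore choose $T_n\ge n$ so that
\begin{equation}\label{weak}
e^{it_n\Delta^2}u_n(0)\rightharpoonup0\quad\text{and}\quad e^{it_n\Delta^2}u_n^+\rightharpoonup0\qquad\text{whenever }t_n\ge T_n .
\end{equation}

\emph{Step 2. Compactness.} The sequence $U_n$ is bounded in $L^2_{\rm loc}(\R;H^2)$, and $\partial_tU_n$ is bounded in $L^1_{\rm loc}(\R;H^{-2})$. By the Aubin--Lions--Simon lemma, a subsequence converges in $L^2_{\rm loc}(\R;H^{7/4}_{\rm loc})$ to some $U$. We may also assume that $U_n(t)\to U(t)$ locally uniformly in $x$ for almost every $t$. The limit satisfies
\begin{equation}\label{Ubound}
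\|U\|_{L_t^\infty L_x^2}^2\le B,\qquad\sup_t\int_t^{t+1}\|\Delta U\|_{L^2}^2\le B .
\end{equation}
Set $q(t)=U(t,0)$ and $f=g(q)$. By Fatou's lemma and \eqref{FL1}, $\sup_t\int_t^{t+1}|f|<\infty$.

Let $\varphi(t,x)$ be continuous with $|\varphi|\le C\langle t\rangle^{-3/2}$, and let $J$ be any interval. Then
\begin{equation}\label{Flim}
\int_{J\cap[-t_n,\infty)}\langle Kg(U_n),\varphi\rangle\,dt\to c_0^{-1}\int_Jf(t)\overline{\varphi(t,0)}\,dt .
\end{equation}
Indeed, the contribution of $|x|>1$ tends to zero by \eqref{FL1}. The integrals over $|x|\le1$ converge for almost every $t$. By \eqref{FL1}, their norms in $L^{\frac{\alpha+2}{\alpha+1}}(j,j+1)$ are $O(\langle j\rangle^{-3/2})$, so Vitali's theorem applies. In particular,
\begin{equation}\label{pointeq}
iU_t+\Delta^2U=c_0^{-1}f\,\delta
\end{equation}
in the sense of distributions.

\emph{Step 3. The limit does not radiate.} Integrate \eqref{pair}, with a suitable time shift of the test function, from $0$ to $t_n+t$ and from $0$ to $\infty$. By \eqref{weak} and \eqref{Flim}, for $\psi\in\mathcal S_0$ and almost every $t$,
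\begin{equation}\label{nonrad}
\langle U(t),\psi\rangle=(f*h_\psi)(t),\qquad\int_\R f(s)\overline{(e^{is\Delta^2}\psi)(0)}\,ds=0 .
\end{equation}
Here $h_\psi(s)=-ic_0^{-1}1_{s>0}\overline{(e^{-is\Delta^2}\psi)(0)}$, so that $\hat h_\psi(\lambda)=c_0^{-1}\langle G_\lambda,\psi\rangle$ for $\lambda>0$.

We check the hypotheses of Proposition \ref{liouville}. Taking $\psi$ radial in the second identity, we see that $\hat f=0$ on $(-\infty,0)$. Let $\chi$ be a function of time with $\hat\chi\in C_c^\infty$. If $\hat\chi$ is supported in $(-\infty,0)$, the first identity gives $\chi*U=0$. If $\hat\chi$ is supported in $(0,\infty)$, it shows that $\chi*U$ is the convolution of $f$ with the $H^2$-valued Schwartz function whose Fourier transform is $c_0^{-1}\hat\chi(\lambda)G_\lambda$. Evaluating at $x=0$ and using $G_\lambda(0)=c_0\lambda^{-1/4}$, we obtain (a).

For (b), test \eqref{pointeq} with $\frac y{t^2+y^2}\phi(y^{-1/4}x)$, where $\phi\in C_c^\infty$ and $\phi(0)=1$. The bound on the mass gives $|\int\frac y{t^2+y^2}f\,dt|\lesssim y^{-5/8}$.

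For (c), take any interval. By \eqref{avg}, its middle third contains times $s_n$ at which $U_n(s_n)$ is bounded in $H^2$. Along a subsequence, $s_n\to s$. By Lemma \ref{lwp}, the functions $U_n(\cdot,0)$ are then bounded and equicontinuous near $s$. So $q$ has a continuous representative near $s$, and (c) follows.

Thus $q=e_c$. If $c=0$, then $U=0$ by \eqref{nonrad}. Otherwise \eqref{nonrad} gives $U(t)=c_0^{-1}f(t)G_{|c|^{4\alpha}}=\Psi_{e_c(t)}$. We have
\[
\|\Psi_c\|_{L^2}^2=|c|^{2-3\alpha}\|R\|_{L^2}^2,\qquad\|\Delta\Psi_c\|_{L^2}^2=|c|^{2+\alpha}\|\Delta R\|_{L^2}^2 .
\]
Since $\alpha>\frac23$, \eqref{Ubound} bounds $|c|$ from above and from below.
\end{proof}

\subsection{Virial estimate}

Let $a$ be a radial function with $\nabla a=x\phi(|x|)$, where $\phi$ is smooth, nonincreasing, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$. Then $\nabla^2a\le\mathrm{Id}$. Set
\[
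Z[u]=\Im\int\bar u\,\nabla a\cdot\nabla u\,dx .
\]

\begin{lemma}\label{virial}
Let $\frac23<\alpha\le\frac83$ and $B>0$. There is $C_1=C_1(\alpha,B)$ such that, for small $\varepsilon$, every solution of \eqref{eq} with $M[u]\le B$ and $E[u]\le B$ satisfies
\begin{equation}\label{vir}
\|\Delta u(t)\|_{L^2}^2+|E[u]|\le C_1\Big(1+\frac d{dt}Z[u(t)]\Big).
\end{equation}
If $u$ is defined on $[0,\infty)$, then $\int_t^{t+1}(\|\Delta u\|_{L^2}^2+V[u])\,ds\lesssim1$ for all $t\ge1$.
\end{lemma}

\begin{proof}
The localized virial identity (see \cite{BL,CG}) gives
\begin{align*}
\frac d{dt}Z={}&-4\sum_{i,j,l}\int\partial_{jl}a\,\partial_{il}\bar u\,\partial_{ij}u\\
&+\frac1{\alpha+2}\int\Big(\alpha\Delta a+2b\frac{x\cdot\nabla a}{|x|^2}\Big)K|u|^{\alpha+2}+O(\|u\|_{H^1}^2).
\end{align*}
To justify it for our weight, we compute with $Ju$ in place of $u$, where $J$ is a standard even mollifier, and let $J$ tend to the identity. The linear terms converge because $Ju\to u$ in $H^2$. The nonlinear term is a multiple of $\Re\langle JF,\mathcal LJu\rangle$, where $F=Kg(u)\in L^1$ and $\mathcal L=2\nabla a\cdot\nabla+\Delta a$. By Friedrichs' lemma, $[\mathcal L,J]u\to0$ uniformly. Moreover $|J^2F|\le C|x|^{-b}$, and $|x|^{-b}\mathcal Lu\in L^1$ because $\nabla u\in L^6$ and $\nabla a=O(|x|)$. So dominated convergence applies. The final integration by parts has no boundary term at the origin, since $b<3$.

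Write $X=\|\Delta u\|_{L^2}^2$. We have $\|u\|_{H^1}^2\lesssim1+X^{1/2}$ and $\|u\|_{L^\infty}\lesssim X^{3/8}$. Since $\alpha\le\frac83$,
\[
\int_{|x|>1}K|u|^{\alpha+2}\lesssim\varepsilon X^{3\alpha/8}\le\varepsilon(1+X).
\]
Also $-4X+\frac{3\alpha+2b}{\alpha+2}V=\alpha s_cX-(3\alpha+2b)E$. Therefore
\[
\frac d{dt}Z\ge\alpha s_cX-(3\alpha+2b)E-C\varepsilon X-C(1+X^{1/2}).
\]
As $-E\ge|E|-2B$, this proves \eqref{vir}.

For the last claim, multiply \eqref{vir} by $\chi^2$, where $\chi\ge0$ equals $1$ on $[t,t+1]$ and is supported in $(t-1,t+2)$, and integrate by parts. Since $|Z|\lesssim X^{1/4}$, we have $|\chi\chi'Z|\lesssim(\chi^2X)^{1/4}$, and this term can be absorbed. It remains to use $V=(\alpha+2)(X/2-E)$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main} and \ref{bounded}]
Alternatives (ii) and (iii) exclude each other, since $u(t)\rightharpoonup0$ only in (ii). The backward statement follows from the symmetry $u(t)\mapsto\bar u(-t)$.

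Suppose that one of the theorems fails for some $\alpha$ and $A$. Then there are $\varepsilon_n\to0$ and nonzero forward global solutions $u_n$ which satisfy \eqref{cond1}, respectively \eqref{cond2}, but neither (ii) nor (iii). Rescale so that $M[u_n]=M[Q]$. By Lemma \ref{ground}, these masses are bounded. In the case of Theorem \ref{main}, the energies are bounded above, so Lemma \ref{virial} applies. In the case of Theorem \ref{bounded}, $u_n(t)$ is eventually bounded in $H^2$, uniformly in $n$. In both cases, after a translation in time, \eqref{avg} holds with $B=B(\alpha,A)$. Let $T_n$ and $\Lambda_0$ be given by Proposition \ref{limit}.

Take any $t_n\ge T_n$, and a subsequence along which $U_n=u_n(t_n+\cdot)$ converges to $U=\Psi_{e_c}$. We claim that there is $\Lambda_1=\Lambda_1(\alpha,A)$ such that, for every compact interval $J$,
\begin{equation}\label{unif}
\sup_{t\in J}\|U_n(t)\|_{H^2}\le2\Lambda_1\qquad\text{for all large }n .
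\end{equation}
This is clear for Theorem \ref{bounded}. For Theorem \ref{main}, note that $Z[U_n]\to Z[U]$ in $L^1_{\rm loc}(\R)$, and that $Z[U]=0$ because $R$ is real. Hence \eqref{vir} gives
\[
\limsup_{n\to\infty}\int\chi(t)\|\Delta U_n(t)\|_{L^2}^2\,dt\le C_1\int\chi(t)\,dt
\]
for every nonnegative $\chi\in C_c^\infty(\R)$, however small its support. Let $\Lambda_1^2=B+2C_1$. Then, for large $n$, any given interval of length $\tau(\Lambda_1)$ contains a time at which $\|U_n\|_{H^2}\le\Lambda_1$. Lemma \ref{lwp} now gives \eqref{unif}.

By \eqref{unif} and \eqref{holder}, the functions $U_n(\cdot,0)$ are equicontinuous on compact intervals. So they converge to $e_c$ locally uniformly.

Set $\Lambda=\max\{2,\Lambda_0,2\Lambda_1\}$, and let $\eta=\eta(\alpha,\Lambda)$ be given by Proposition \ref{criterion}. For all large $n$, the solution $u_n(T_n+\cdot)$ satisfies the hypotheses of that proposition. Otherwise, for infinitely many $n$ we could choose a time $t_n\ge T_n$ at which either the bound on the $H^2$ norm or \eqref{close} fails, and this would contradict what we have just shown. Hence $u_n$ satisfies (ii) or (iii) for large $n$. This contradiction proves both theorems.
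\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Part (a) is immediate from (ii) and (iii). Free waves tend weakly to zero and $V$ is weakly continuous. Hence $E[u]=\frac12\|\Delta\phi^+\|_{L^2}^2$ in case (ii), and $E[u]=E[Q_\omega]+\frac12\|\Delta\phi^+\|_{L^2}^2$ in case (iii). Both are positive when $u\ne0$, which proves (b).

For (c), suppose that $u(t+T)=e^{i\gamma}u(t)$ for some $T>0$. Then the orbit of $u$ is precompact in $H^2$, and so $\phi^+=0$. Since $u\ne0$, we are in case (iii). Letting $t=nT\to\infty$, we find that $u_0=e^{i\theta_0}Q_\omega$ for some $\theta_0$.
\end{proof}

\end{document}
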